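\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.05in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{cond}{Condition}
\newtheorem{deff}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\bar{\mathbb E}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\sA}{\mathsf A}
\newcommand{\vs}{\varsigma}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\toD}{\overset{\mathscr D}{\longrightarrow}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}
\title{Asymptotic Theory of Eigenvectors for Random Matrices\\ with Spikes down to the Outlier Threshold}
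\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fan, Fan, Han and Lv derived the asymptotic distributions of the spiked eigenvectors of a low-rank matrix observed with independent heteroscedastic noise. Their spikes must exceed the noise level by at least a logarithmic factor and differ from one another by a constant factor. We remove both requirements. For any variance profile and any sparsity with diverging noise level, we obtain expansions and explicit distributional approximations for every spiked eigenvalue that exceeds the norm of the noise by a fixed factor, however close to one, and for all linear combinations of its eigenvector. When the variances are comparable, the signal is delocalized and the rank is bounded, we determine the limit laws for all eigengaps. For an identifiable eigenvector we also give a necessary and sufficient condition for asymptotic normality. As applications, central limit theorems hold for the two-block model above the Kesten--Stigum threshold when the degrees are much larger than $\log n$, and for the Erd\H os--R\'enyi graph down to the sharp average degree $(2\log n/\log\log n)^{1/2}$.
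\end{abstract}

\textit{Running title}: Eigenvectors down to the Outlier Threshold

\section{Introduction}

Leading eigenvectors are the usual summary of a large network or similarity matrix, and inference based on them needs their sampling distributions. The data matrices met in practice tend to be sparse, their entries have unequal variances, and the informative eigenvalues are often only slightly larger than those produced by noise. A distributional theory should allow for all three features at once.

Random matrix theory describes well when a spike can be seen at all. An eigenvalue separates from the noise spectrum once the spike passes a threshold \citep{BBP,BN}. Laws of large numbers for this transition are now available for sparse and inhomogeneous noise \citep{BCSH,DFW,GHLZ}. Less is known about fluctuations. At a constant signal-to-noise ratio they have been found for dense noise with equal variances \citep{KY,CD,BDW}, and for the eigenvalues of certain inhomogeneous Gaussian models \citep{GLZ}. For sparse heteroscedastic noise, the theory of \cite{FFHL} and its extensions \citep{FFLY,FFLYY} needs a signal-to-noise ratio that grows at least like a power of $\log n$.

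The main contribution of this paper is a fluctuation theory for the model of \cite{FFHL} that holds for every separated outlier. It has three features. First, the only requirement on the spike is that it produces such an outlier. No logarithm of the dimension enters the conditions, and there is no restriction on the condition number of the signal. Second, the expansions need an eigengap only slightly larger than the fluctuation of an eigenvalue, and for bounded rank we treat smaller gaps as well. Third, one formula covers all weight vectors. It joins the two Gaussian regimes found by \cite{FFHL} and reveals a third, non-Gaussian, regime.

Section \ref{s2} sets up the model. Section \ref{s3} contains the main results, and Section \ref{s4} applies them to random graphs. Section \ref{s5} gives the underlying theory for bilinear forms and the case without an eigengap. Section \ref{s6} lists what remains open. All proofs are in the appendices.

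\section{Model setting and theoretical setup}\label{s2}

\subsection{Model setting}

We observe the $n\times n$ symmetric matrix
\[
X=H+W,\qquad H=VDV^T .
\]
Here $V=(v_1,\dots,v_K)$ is deterministic with orthonormal columns, and $D=\diag(d_1,\dots,d_K)$ is nonsingular with $d_1\ge\dots\ge d_K$. The entries $w_{ij}$, $i\le j$, are independent, $|w_{ij}|\le1$, and $\E w_{ij}=0$ for $i\ne j$. The diagonal need not be centered, so graphs without loops are included. Put $S=(s_{ij})$ with $s_{ij}=\var(w_{ij})$, and
\[
\alpha^2=\max_i\sum_js_{ij},\quad \sigma^2=\max_{i,j}s_{ij},\quad \mu=\max_i\|V^Te_i\|,\quad \vs=\sigma+\mu\le2,\quad \rho=\E\|W\| .
\]
All of these, and $K$, may depend on $n$. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $X$, with unit eigenvectors $\wh v_j$. We study an index $k$ with $d_k>0$. Negative spikes are handled by passing to $-X$.

\subsection{Theoretical setup}

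We write $a\ll b$ for $a/b\to0$, $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. The entrywise product is $\circ$. Fix an arbitrarily small constant $c_0>0$, and let
\[
\rho_r=(1+rc_0)\rho,\qquad \Omega=\{\|W\|\le\rho_1\},\qquad \bE=\E(\,\cdot\mid\Omega).
\]
A convex Lipschitz function of bounded independent variables has bounded variance \citep[Chapter 3]{BLM}, so $\var\|W\|=O(1)$. Since $\E\|W\|^2\ge\alpha^2$, we have $\rho\ge\alpha-O(1)$, and $\PP(\Omega)\to1$ when $\alpha\to\infty$. Variables defined only on $\Omega$ are set to zero elsewhere. For $|z|>\rho_1$ define
\begin{gather*}
G(z)=(zI-W)^{-1},\qquad \bar G(z)=\bE G(z),\qquad \Xi(z)=G(z)-\bar G(z),\\
A(z)=D^{-1}-V^TG(z)V,\qquad \bar A(z)=\bE A(z).
\end{gather*}

Let $K_-$ be the number of negative $d_j$, and let $\Lambda_k(\cdot)$ denote the $(K_-+k)$th smallest eigenvalue. For real $z>\rho_1$, both $A$ and $\bar A$ are increasing, with derivatives at least $(2z)^{-2}I$. Compare the two Schur complements of $\left(\begin{smallmatrix}zI-W&V\\V^T&D^{-1}\end{smallmatrix}\right)$. They show that, on $\Omega$,
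\begin{equation}\label{inertia}
\#\{j:\lambda_j>z\}=\#\{\text{negative eigenvalues of }A(z)\}-K_- .
\end{equation}
Thus $\lambda_k$ is the zero of $\Lambda_k(A(z))$ if it exceeds $\rho_1$. Its population version $t=t_k$ is the zero of $\Lambda_k(\bar A(z))$ in $(\rho_1,\infty)$, when that zero exists.

Put $R_l=\bE\{tG(t)\}^l$. By simultaneous diagonalization, the column space of $V$ has a basis $y_1,\dots,y_K$ with
\begin{equation}\label{basis}
y_i^TR_2y_j=1_{\{i=j\}},\qquad t^2y_i^TV\bar A(t)V^Ty_j=\Delta_j1_{\{i=j\}} .
\end{equation}
We label so that $\Delta_j$ is the $(K_-+j)$th smallest of these numbers, with indices read modulo $K$. Then $\Delta_k=0$. The \emph{effective eigengap} is
\[
\Delta=\min\Big\{t,\ \min_{j\ne k}|\Delta_j|\Big\}.
\]
Without noise, $t=d_k$, $y_j=v_j$ and $\Delta_j=d_k(d_k-d_j)/d_j$.

The fluctuations are expressed through the quadratic vector equation
\[
1/m_i(z)=z-\sum_js_{ij}m_j(z),\qquad 1\le i\le n .
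\]
It has a unique solution of the form $m_i(z)=\int(z-w)^{-1}\pi_i(dw)$, where the $\pi_i$ are symmetric probability measures on $[-2\alpha,2\alpha]$ \citep[Theorem 2.1]{AEK}. Let $M=\diag(m_i)$.

A \emph{path} of length $|\gamma|=l$ is any sequence $\gamma=(i_0,\dots,i_l)$ of indices. Write $s_\gamma=s_{i_0i_1}\cdots s_{i_{l-1}i_l}$ and $m_\gamma=m_{i_0}\cdots m_{i_l}$. Let $\mathcal P$ be the set of paths of length at least two, except those of the form $(i,j,i)$ with $i\ne j$. With standard normal variables $g_\gamma$ independent of each other and of $W$, define
\begin{equation}\label{model}
\cG(z)=M(W-\E W)M+\diag\Big(m_i^2\sum_{j\ne i}m_j(w_{ij}^2-s_{ij})\Big)
+\sum_{\gamma\in\mathcal P}\sqrt{\frac{s_\gamma}2}\,m_\gamma g_\gamma\,(e_{i_0}e_{i_l}^T+e_{i_l}e_{i_0}^T).
\end{equation}
A bilinear form in $\cG(z)$ is a sum of independent variables plus an independent Gaussian variable. We will show that $\cG$ can replace $\Xi$ in distribution.

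\begin{lem}\label{lqve}
Let $\alpha\to\infty$. For large $n$, every $\pi_i$ is supported in $[-\rho_{5/4},\rho_{5/4}]$, and
\[
\sup_{|z|\ge\rho_{3/2}}|z|\,\|\bar G(z)-M(z)\|\to0 .
\]
Let $x,y$ be unit vectors with $\|y\|_\infty\le\mu$. On $|z|\ge\min(\rho_{3/2},4\alpha)$, the form $x^T\cG(z)y$ is an analytic $L^2$-valued function with norm $O(\vs|z|^{-2})$.
\end{lem}

\begin{deff}
For random vectors of fixed dimension, we write $Z\simeq Z'$ at scale $\nu$ if $Z'/\nu$ is tight and $\E f(Z/\nu)-\E f(Z'/\nu)\to0$ for every bounded continuous $f$. Here $0/0=0$.
\end{deff}

Deterministic vectors may depend on $n$ in any way, so every statement below is uniform over them.

\section{Asymptotic distributions of spiked eigenvectors}\label{s3}

\subsection{Technical conditions}

\begin{cond}\label{c1} $\alpha\to\infty$. \end{cond}
\begin{cond}\label{c2} The zero $t_k$ exists and $t_k\ge(1+2c_0)\E\|W\|$. \end{cond}
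\begin{cond}\label{c3} $\min_{i\ne j}s_{ij}\gtrsim\sigma^2$ and $\mu\ll\sigma$. \end{cond}

Condition \ref{c1} is the first condition of \cite{FFHL}. Condition \ref{c3} is used only to show that the limits are nondegenerate and built from Gaussian variables. It does not limit the sparsity: for a graph with edge probabilities of order $p$, bounded away from one, and with $\mu\asymp n^{-1/2}$, it says that $np\to\infty$. The next lemma shows that Condition \ref{c2} asks for no more than the existence of the outlier.

\begin{lem}\label{lt}
Under Condition \ref{c1}, Condition \ref{c2} holds for large $n$ in each of the following cases:
\begin{itemize}
\item[i)] $d_k\ge(1+3c_0)\E\|W\|$;
\item[ii)] $K\vs\ll\rho$ and $\liminf\PP\{\lambda_k\ge(1+3c_0)\E\|W\|\}>0$.
\end{itemize}
\end{lem}

For $h\in\mathbb R^n$ and $a\in\mathbb R$, define a statistic and its scale by
\[
F_j(h,a)=t\,h^T\Xi(t)y_j+\frac a2t^2y_j^T\Xi'(t)y_j,\qquad
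\nu_j(h,a)=\frac\vs t\Big\{\|h-ay_j\|+\frac\alpha t(\|h\|+|a|)\Big\}.
\]
Let $\cF_j(h,a)$ be the same expression with $\cG$ in place of $\Xi$. We omit the argument $a$ when it is zero.

\subsection{Asymptotic distributions of spiked eigenvalues}

\begin{thm}\label{t1}
Assume Conditions \ref{c1}--\ref{c2} and $K\vs\ll\Delta$. Then $\lambda_k$ is simple with probability tending to one,
\[
\lambda_k-t_k=tF_k(y_k)+O_p(K\vs^2/\Delta),
\]
and $\lambda_k-t_k\simeq t\cF_k(y_k)$ at scale $\vs$.
\end{thm}

For bounded $K$ and $\mu\lesssim\sigma$, the gap only has to be much larger than the standard deviation $\sigma$ of a single entry.

\subsection{Asymptotic distributions of spiked eigenvectors}

Choose the sign of $\wh v_k$ so that $y_k^T\wh v_k\ge0$. For a unit vector $u$, put $a_j=u^TR_1y_j$ and
\begin{gather*}
x=u+\sum_{j\ne k}\frac{t\,a_j}{\Delta_j}y_j+\big(a_k\,y_k^TR_3y_k-u^TR_2y_k\big)y_k,\\
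\nu=\nu_k(x,a_k),\qquad \nu'=|a_k|K\vs^2/\Delta^2 .
\end{gather*}

\begin{thm}\label{t2}
Assume Conditions \ref{c1}--\ref{c2} and $K\vs\ll\Delta$. For every unit vector $u$,
\begin{equation}\label{expansion}
u^T\wh v_k=a_k+F_k(x,a_k)-\frac{a_k}2\sum_{j\ne k}\frac{t^2F_k(y_j)^2}{\Delta_j^2}
+O_p\Big\{(\|x\|+|a_k|)\frac{K\vs^2}{t\Delta}+|a_k|\frac{K^2\vs^3}{\Delta^3}\Big\}.
\end{equation}
Moreover, the following hold.

1) If $\nu'\ll\nu$, then $u^T\wh v_k-a_k\simeq\cF_k(x,a_k)$ at scale $\nu$.

2) If $K$ is bounded, then for every $u$,
\[
u^T\wh v_k-a_k\simeq\cF_k(x,a_k)-\frac{a_k}2\sum_{j\ne k}\frac{t^2\cF_k(y_j)^2}{\Delta_j^2}\qquad\text{at scale }\nu+\nu' .
\]
\end{thm}

The theorem assumes neither delocalization nor any structure of $S$. If $V$ is localized, the first term of \eqref{model} need not be Gaussian, and the limit depends on the laws of the entries.

For diverging spikes, we recover the leading terms in Theorems 1--2 of \cite{FFHL}, with our centering. The spike condition is weaker than theirs, and each remainder gains a factor $\vs$.

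\begin{coro}\label{cdiv}
Assume Condition \ref{c1}, $K=O(1)$, $d_k\gg\alpha$, $d_k\ge\rho_3$ and $\min_{j\ne k}|d_k/d_j-1|\gtrsim1$. Choose the sign of $y_k$ so that $v_k^Ty_k\ge0$. Put $\wt u=(I-VV^T)u+\sum_{j\ne k}d_k(d_k-d_j)^{-1}v_jv_j^Tu$. Then
\begin{align*}
\lambda_k-t_k&=v_k^T(W-\bE W)v_k+O_p(\vs\alpha/d_k),\\
d_k(u^T\wh v_k-u^TR_1y_k)&=\wt u^T(W-\bE W)v_k+O_p(\vs\alpha/d_k),\\
2d_k^2(v_k^T\wh v_k-v_k^TR_1y_k)&=-v_k^T(W^2-\bE W^2)v_k+O_p\{\vs(1+\alpha^2/d_k)\}.
\end{align*}
\end{coro}

\subsection{A more specific structure}

Under Condition \ref{c3}, no variance or central limit hypothesis is left to be checked.

\begin{thm}\label{t3}
Assume Conditions \ref{c1}--\ref{c3} and $K\sigma\ll\Delta$.

1) (Eigenvalues) We have $\sd\{t\cF_k(y_k)\}\asymp\sigma$ and $(\lambda_k-t_k)/\sd\{t\cF_k(y_k)\}\toD N(0,1)$.

2) (Eigenvectors) For every unit vector $u$, we have $\sd\{\cF_k(x,a_k)\}\asymp\nu>0$. If $\nu'\ll\nu$, then
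\begin{equation}\label{clt}
\frac{u^T\wh v_k-a_k}{\sd\{\cF_k(x,a_k)\}}\toD N(0,1).
\end{equation}
In particular, \eqref{clt} holds for all $u$ if $\Delta\gg K^{1/2}n^{-1/4}t$.

3) (Necessity) If $K$ is bounded and $\nu'\ll\nu$ fails, then no deterministic centering and scaling makes $u^T\wh v_k$ converge to $N(0,1)$.
\end{thm}

The exponent $1/4$ is sharp. Take $K=2$, $k=1$, $d_1\asymp d_2$ and $d_1-d_2\gg\sigma$. Let $W$ have zero diagonal and i.i.d.\ symmetrically distributed entries above it, and assume Conditions \ref{c1}--\ref{c3}. Then $\bar G$ is a multiple of $I$, so $y_j$ is parallel to $v_j$ and $\Delta\asymp d_1-d_2$. For $u=v_1$ we get $x=a_1(y_1^TR_3y_1)y_1$ and $\nu\asymp\sigma\alpha/t^2$. Hence $v_1^T\wh v_1$ is asymptotically normal if and only if $d_1/d_2-1\gg n^{-1/4}$. If $d_1/d_2-1\ll n^{-1/4}$, its limit is a negative multiple of $\chi^2_1$.

\subsection{Proofs architecture}

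Earlier proofs for this model use power series in $W$ or local laws that hold with very high probability. Both lose logarithmic factors. We use only moments of low order, in four steps.

First, we bound the variance of $x^TG(z)y$ off the real axis by the Efron--Stein inequality. This needs a recursion for fourth moments, and the recursion closes because the bound on $\|W\|$ itself forces large entries to be rare. Second, a Carleman weight carries the variance bound to the real axis without loss. Third, we prove the limit theorem far from the spectrum and extend it by analyticity. Here we combine a resampling covariance identity, in the spirit of \cite{C}, with the cumulant expansion of \cite{KKP}. Only derivatives of $G$ enter, so its mean never has to be computed to the precision of the fluctuations. Fourth, we use the standard reduction to a $K\times K$ problem \citep{BN}, together with an exact identity that makes the remainder proportional to $\|x\|+|a_k|$.

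\subsection{Comparisons with the literature}

\cite{FFHL} assume constant relative eigengaps and $\min_j|d_j|\gg n^\epsilon\alpha$, or $\min_j|d_j|>c\alpha\log n$ when $\sigma^2\lesssim\alpha^2/n$. For bounded independent entries and any $\epsilon>0$,
\begin{equation}\label{norm}
\rho\le(2+\epsilon)\alpha+C_\epsilon\sqrt{\log n}
\end{equation}
\citep[Section 4]{LHY}. So for bounded $K$ their conditions imply those of Corollary \ref{cdiv}. \cite{FFLY} lower the signal-to-noise ratio to one much larger than $\sqrt{\log n}$, and \cite{FFLYY} treat Laplacian matrices with polylogarithmic degrees. \cite{BCH} work with dense profiles and spikes above $\sqrt n(\log n)^\xi$, $\xi>8$. \cite{X} proves entrywise limit theorems for graphs with degrees of order at least $\log n$. Our results cover a constant ratio, and degrees below $\sqrt{\log n}$.

For noise from the Gaussian orthogonal ensemble, \cite{A} allows small gaps. He requires $\min_j|d_j|\gg K\sigma\sqrt{n\log n}$ and a gap much larger than $K^{3/2}\sigma\log n$. He also obtains rates and data-driven intervals, which we do not. Theorem \ref{t3} applies to that noise when $K\log n\ll n$: rotate so that $\mu\lesssim(K/n)^{1/2}$, truncate at $C\sqrt{\log n}$ standard deviations, and rescale.

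Limits made of a linear statistic and an independent Gaussian variable are familiar from dense models with equal variances \citep{KY,CD,BDW}. The eigenvalue results of \cite{KY} also reach closer to the critical point than ours. The nearest precursor of \eqref{model} is the three-term limit of \cite{GLZ}. It concerns the eigenvalues of Gaussian matrices whose profile has constant row sums, with a signal supported on finitely many coordinates.

\section{Applications to network models}\label{s4}

\subsection{The two-block model}

Let $X$ be the adjacency matrix of a graph with two communities of size $n/2$. The edge probability is $p$ within communities and $q$ across them. The eigenvalue that carries the partition is $d_2=n(p-q)/2$. Below, $c$ and $C$ are arbitrary positive constants.

\begin{coro}\label{csbm}
Let $q<p\le\min(Cq,1-c)$, $np\gg\log n$ and $d_2\ge(1+c)\alpha$, and take $c_0$ small. Then
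\[
\frac{\lambda_2-t_2}{\{2\alpha^2n^{-1}(1-\alpha^2/d_2^2)\}^{1/2}}\toD N(0,1),
\]
and \eqref{clt} holds with $k=2$ for every unit vector $u$.
\end{coro}

The boundary $d_2=\alpha$ is the Kesten--Stigum threshold.

\subsection{The Erd\H os--R\'enyi graph}

Gaussian fluctuations of the largest eigenvalue are known for polylogarithmic degrees \citep{EKYY,CCH}. They persist down to the degree at which, by \cite{KS}, the largest eigenvalue stops being close to $np$.

\begin{coro}\label{cer}
Let $X$ be the adjacency matrix of $G(n,p)$ with $p\le1-c$. Put $v=n^{-1/2}\one$ and $d_*=(2\log n/\log\log n)^{1/2}$.

1) If $np\ge(1+c)d_*$, there are deterministic $t\sim np$ and $a_*\to1$ such that, for every unit vector $u$ and with $b=u^Tv$,
\[
\frac{\lambda_1-t}{\sqrt{2p(1-p)}}\toD N(0,1),\qquad
\frac{np\,(u^T\wh v_1-a_*b)}{\big[p(1-p)\{1-b^2+b^2(1-p)/(2np)\}\big]^{1/2}}\toD N(0,1).
\]

2) If $1\ll np\le(1-c)d_*$, both conclusions fail. With probability tending to one, $\lambda_1\ge(1+c')np$ for some $c'>0$, and $v^T\wh v_1\to0$ in probability.
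\end{coro}

\section{A more general asymptotic theory}\label{s5}

The results above rest on the following lemma and theorem about the noise matrix. For $r\ge1$ put
\[
\Psi_r(z)=x^T\Big\{G(z)-\sum_{l=0}^{r-1}z^{-l-1}W^l\Big\}y .
\]

\begin{lem}\label{lvar}
Assume Condition \ref{c1}. Let $x,y$ be unit vectors with $\|y\|_\infty\le\mu$, and let $|z|\ge\rho_{3/2}$. Conditionally on $\Omega$,
\[
\sd\Psi_1(z)\lesssim\frac{\vs}{|z|^2},\qquad \sd\Psi_2(z)\lesssim\frac{\vs\alpha}{|z|^3},\qquad \sd\Psi_3(z)\lesssim\frac{\vs}{|z|^3}\Big(1+\frac{\alpha^2}{|z|}\Big).
\]
\end{lem}

\begin{thm}\label{t4}
Assume Conditions \ref{c1}--\ref{c2}. For any fixed number of triples $(j,h,a)$ with $\nu_j(h,a)=O(1)$, the vector of the $F_j(h,a)$ and the vector of the $\cF_j(h,a)$ are related by $\simeq$ at scale one.
\end{thm}

Theorem \ref{t4} also settles the case without an eigengap. Let $K$ be fixed. After passing to a subsequence, there is a fixed set $\mathcal I\ni k$ such that $\Delta_j=O(\vs)$ for $j\in\mathcal I$ and $|\Delta_j|\gg\vs$ otherwise. Define
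\begin{gather*}
\mathcal Z=\big(t\cF_j(y_i)-\Delta_j1_{\{i=j\}}\big)_{i,j\in\mathcal I},\qquad a_j^*=a_j+t^{-1}\Delta_j\,u^TR_2y_j,\\
x^*=u+\sum_{j\notin\mathcal I}\frac{t\,a_j}{\Delta_j}y_j-\sum_{j\in\mathcal I}(u^TR_2y_j)y_j .
\end{gather*}

\begin{thm}\label{t5}
Under Conditions \ref{c1}--\ref{c2}, $(\lambda_j-t)_{j\in\mathcal I}\simeq(\zeta_j)_{j\in\mathcal I}$ at scale $\vs$, where the $\zeta_j$ are the eigenvalues of $\mathcal Z$ in decreasing order. Suppose that Condition \ref{c3} also holds, and let $\beta$ be a unit eigenvector of $\mathcal Z$ for $\zeta_k$. Then for every unit vector $u$,
\[
|u^T\wh v_k|\simeq\Big|\sum_{j\in\mathcal I}\beta_j\{a_j^*+\cF_j(x^*)\}\Big|\qquad\text{at scale }\ \sum_{j\in\mathcal I}|a_j^*|+\vs\|x^*\|/t .
\]
\end{thm}

If $|\mathcal I|\ge2$, then $\beta$ stays random in the limit, and $\wh v_k$ has no deterministic direction in the signal space. So, for fixed $K$, the assumption $\Delta\gg\sigma$ in Theorem \ref{t3} cannot be dropped.

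\section{Discussions}\label{s6}

Several questions are not settled here. We keep $c_0$ fixed, so the critical window around the threshold is excluded; see \cite{BWZ} for critical deformations. The approximations hold at scales built from $\vs$. These are the true scales under Condition \ref{c3}, but for very uneven profiles the variance may be much smaller, and then $\simeq$ gives only an upper bound. We prove no rates of convergence. Finally, as in \cite{FFHL}, the centerings depend on the law of $W$. Lemma \ref{lqve} gives them to first order, and estimating them to the precision of the fluctuations is a separate problem.

\appendix
\section{Proofs of main results}

To \emph{work in units $b$} means to divide $X$ by $b$. Then $\alpha,\sigma,\rho,t,\Delta$ are divided by $b$, the entries of $W$ are bounded by $\delta=1/b$, and $\vs=\sigma+\delta\mu$. We always have $\sigma\le\delta$, and $\delta\le\alpha$ for large $n$. For any square integrable $Z$,
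\begin{equation}\label{condmean}
|\bE Z-\E Z|\le\sd(Z)\,\PP(\Omega^c)^{1/2}/\PP(\Omega)=o(\sd Z).
\end{equation}
In the original units $\var(h^TWh)\le2\sigma^2$ for unit $h$, so $\|\bE W\|=O(1)$.

\subsection{Proof of Theorem \ref{t1}}

Work in units $t$ and on $\Omega$. Let $Y=(y_1,\dots,y_K)$ and $y=y_k$. Since $R_2\asymp I$, all singular values of $Y$ are of order one. Apply Lemma \ref{lvar} and Cauchy's formula to each entry. Uniformly on a fixed small disc around $1$, for $\Xi$ and its first two derivatives, and for deterministic $h$, we get
\begin{equation}\label{xi}
h^T\Xi y_j=O_p(\vs\|h\|),\qquad \|Y^T\Xi h\|=O_p(K^{1/2}\vs\|h\|),\qquad \|Y^T\Xi Y\|=O_p(K\vs).
\end{equation}
The matrix $\sA(z)=Y^TVA(z)V^TY$ is congruent to $A(z)$. By \eqref{basis},
\begin{equation}\label{pencil}
\sA(z)=\diag(\Delta_j)+(z-1)I-Y^T\Xi(z)Y+O(|z-1|^2)
\end{equation}
in operator norm. Weyl's inequality and \eqref{inertia} give $\tau:=\lambda_k-1=O_p(K\vs)=o_p(\Delta)$.

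Let the subscript $-k$ denote removal of the index $k$. At $z=\lambda_k$, the block $\sA_{-k,-k}$ equals $\diag(\Delta_j)_{j\ne k}+O_p(K\vs)$, so its inverse has norm $O_p(1/\Delta)$. The kernel of $\sA(\lambda_k)$ is therefore spanned by the vector with $k$th entry $1$ and remaining entries $b=-\sA_{-k,-k}^{-1}\sA_{-k,k}$. In particular, $\lambda_k$ is simple. Since $\|\sA_{-k,k}\|=O_p(K^{1/2}\vs+\tau^2)$, the $k$th row of the kernel equation reads
\[
\tau=y^T\Xi(\lambda_k)y+O_p(\tau^2+K\vs^2/\Delta).
\]
Hence $\tau=O_p(\vs)$, and then $\tau=F_k(y)+O_p(K\vs^2/\Delta)$. The last claim follows from Theorem \ref{t4}.

\subsection{Proof of Theorem \ref{t2}}

We continue with the same notation. Now $\sA_{-k,k}=-(F_k(y_j))_{j\ne k}+O_p(K^{1/2}\vs^2)$. So $b$ differs from $(F_k(y_j)/\Delta_j)_{j\ne k}$ by $O_p(K^{3/2}\vs^2/\Delta^2)$, and
\begin{equation}\label{bnorm}
\|b\|=O_p(K^{1/2}\vs/\Delta),\qquad \|b\|^2=\sum_{j\ne k}F_k(y_j)^2/\Delta_j^2+O_p(K^2\vs^3/\Delta^3).
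\end{equation}
Set $b_k=1$, $\wh y=\sum_jb_jy_j$ and $\wt v=G(\lambda_k)\wh y$. The kernel equation says that $V^T\wt v=D^{-1}V^T\wh y$, so $X\wt v=\lambda_k\wt v$. Also $y^T\wt v=y^TR_1y+o_p(1)$, so $\wh v_k=\wt v/\|\wt v\|$ with probability tending to one. The kernel equation and \eqref{basis} give
\begin{equation}\label{exact0}
y_j^T\{G(\lambda_k)-R_1\}\wh y=\Delta_jb_j\qquad(1\le j\le K).
\end{equation}
By the definition of $x$, it follows that $(x-u)^T\{G(\lambda_k)-R_1\}\wh y=\sum_{j\ne k}a_jb_j=u^TR_1\wh y-a_k$. This is the exact identity
\[
u^T\wt v=a_k+x^T\{G(\lambda_k)-R_1\}\wh y .
\]
We have $G(\lambda_k)-R_1=\Xi(\lambda_k)-\tau R_2+O(\tau^2)$ and $G(\lambda_k)^2=R_2-2\tau R_3-\Xi'(\lambda_k)+O(\tau^2)$. Also $x^TR_2y=a_ky^TR_3y$. Thus \eqref{xi} yields
\begin{align*}
u^T\wt v&=a_k+x^T\Xi(1)y-\tau a_ky^TR_3y+O_p(\|x\|K\vs^2/\Delta),\\
\|\wt v\|^2&=1+\sum_{j\ne k}b_j^2-2\tau y^TR_3y-y^T\Xi'(1)y+O_p(K\vs^2/\Delta).
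\end{align*}
Divide the first line by the square root of the second, which is $1+O_p(\vs+K\vs^2/\Delta^2)$. The terms linear in $\tau$ cancel, and \eqref{bnorm} gives \eqref{expansion}.

Since $\|x\|\le\|x-a_ky\|+C|a_k|$, the remainder in \eqref{expansion} is of order at most
\[
\frac{K\vs}\Delta(\nu+\nu')+\frac{|a_k|K\vs^2}{\Delta},\qquad\text{and}\qquad
\frac{|a_k|K\vs^2}{\Delta}\le\min\Big\{\nu',\Big(\frac{K\vs}\alpha\,\nu\nu'\Big)^{1/2}\Big\}.
\]
It is $o(\nu)$ in part 1), where the quadratic term is $O_p(\nu')=o_p(\nu)$ as well. It is $o(\nu+\nu')$ in part 2), since $\vs\ll\alpha$. Both parts now follow from Theorem \ref{t4}.

\subsection{Proof of Theorem \ref{t3}}\label{pf3}

Under Condition \ref{c3}, $\vs\sim\sigma$, $\mu\to0$ and $\alpha^2\asymp n\sigma^2$. Fix $(j,h,a)$, and write $y=y_j$ and $\nu_0=\nu_j(h,a)$. Put $\ell_i=-tm_i'(t)/m_i(t)$. The measure $\pi_i$ is symmetric and has second moment at most $\alpha^2$. With Lemma \ref{lqve}, this shows that $tm_i(t)$ and $\ell_i$ lie in $[1,1+C\alpha^2/t^2]$.

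The variable $\cF_j(h,a)$ has the three-term structure of \eqref{model}. The symmetrized coefficient of a path $\gamma$ in it is
\begin{equation}\label{coef}
t\,m_\gamma(t)\big\{h_{i_0}y_{i_l}+h_{i_l}y_{i_0}-a(\ell_{i_0}+\dots+\ell_{i_l})y_{i_0}y_{i_l}\big\}.
\end{equation}
Let $h^*=h-a\,\ell\circ y$. Since $\alpha\lesssim t$, we have $\nu_0\asymp(\sigma/t)(\|h^*\|+|a|\alpha/t)$.

The second term has standard deviation $O\{\mu\alpha t^{-2}(\|h\|+|a|)\}=o(\nu_0)$. The first term is a sum of independent variables bounded by $C\mu\|h^*\|/t=o(\nu_0)$, and its variance is $O(\nu_0^2)$. The Gaussian term has variance $O(\nu_0^2)$ by \eqref{pathsum} below and Cauchy's formula. By Lindeberg's theorem, all joint limit points of variables $\cF_j(h,a)/\nu_j(h,a)$ are Gaussian, with the limiting covariances.

For the lower bound we use that, for any vector $g$,
\[
\sum_{i\ne i'}(g_iy_{i'}+g_{i'}y_i)^2\ge(2\|y\|^2-4\|y\|_\infty^2)\|g\|^2 .
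\]
Taking $g=h^*$ shows that the first term has variance at least $c\sigma^2\|h^*\|^2/t^2$. For paths $(i,r,i')$ with distinct indices, take $g=h^*-a\ell_ry/2$ and delete the $r$th coordinates. This shows that the Gaussian term has variance at least $c\sigma^2\alpha^2t^{-4}(c'a^2-\|h^*\|^2)$. Together these bounds give $\sd\cF_j(h,a)\asymp\nu_0$.

Next, $\nu>0$. Otherwise $x=0$ and $a_k=0$. In units $t$, we would then have $u=\sum_ju_jy_j$ with $y_j^TVD^{-1}V^Tu=\Delta_ju_j+a_j=0$ for all $j$, which forces $u=0$.

Parts 1) and 2) now follow from Theorems \ref{t1}--\ref{t2}. The last claim of part 2) uses $\nu\ge|a_k|\sigma\alpha/t^2$.

For part 3), pass to a subsequence with $\nu'\gtrsim\nu$. Then $\Delta\lesssim n^{-1/4}t$, so $\Delta=|\Delta_j|$ for some $j\ne k$. By Theorem \ref{t2}, along a further subsequence $(u^T\wh v_k-a_k)/\nu'$ converges to $Z_0\pm\sum_jZ_j^2$. Here the $Z$'s are jointly Gaussian, and at least one of the squared variables is nondegenerate. This limit has an exponential tail, so it is neither constant nor Gaussian. The convergence of types theorem completes the proof.

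\subsection{Proof of Theorem \ref{t4}}

Put $\vartheta=\alpha^2/t^2+1/t$ and $y=y_j$. Lemma \ref{lvar} and Cauchy's formula show that $F_j(h,a)=O_p\{\nu_j(h,a)\}$ and
\begin{align}\label{twoterm}
F_j(h,a)={}&t^{-1}(h-ay)^T(W-\bE W)y+t^{-2}(h-\tfrac32ay)^T(W^2-\bE W^2)y\nonumber\\
&+O_p\{(\|h\|+|a|)\vs\vartheta/t\}.
\end{align}
Now work in units $\alpha$. For each $\epsilon>0$ we will approximate $F_j(h,a)$ and $\cF_j(h,a)$ by a matching pair of statistics from Lemma \ref{lclt}, up to errors $O_{L^2}(\epsilon)+o_p(1)$. The theorem then follows by the Cram\'er--Wold device. By \eqref{condmean}, we may replace $\bE$ by $\E$ in those statistics. Passing to subsequences leaves two cases.

\emph{Case 1: $t$ and $\rho$ converge.} Here $\|h\|+|a|\lesssim1/\vs$. Fix $r$ strictly between the limits of $\rho_{3/2}$ and $t$. For $|z|>r$,
\[
\Xi(z)=\frac1{2\pi\ii}\oint_{|\zeta|=r}\frac{\Xi(\zeta)}{z-\zeta}\,d\zeta ,
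\]
and the same formula holds for $\cG$. By Runge's theorem, $(t-\zeta)^{-1}$ and $(t-\zeta)^{-2}$ are within $\epsilon$, on this circle and for large $n$, of fixed finite combinations of functions $(z-\zeta)^{-1}$ with $|\im z|\ge\max(4,2r)$. Lemmas \ref{lqve} and \ref{lvar} bound the resulting errors by $O_{L^2}(\epsilon)$.

\emph{Case 2: $t\to\infty$.} The remainder in \eqref{twoterm} is $o_p(1)$. By Lemma \ref{lqve}, for $|z|\ge8$ there is a Laurent expansion
\begin{equation}\label{laurent}
g^T\cG(z)y=z^{-2}g^T(W-\E W)y+z^{-3}g^T\cG_2y+O_{L^2}(\vs\|g\||z|^{-4}).
\end{equation}
So $\cF_j(h,a)$ also satisfies \eqref{twoterm}, with $W-\E W$ and $\cG_2$ in place of the two centered powers. Put $g=t^{-2}(h-\frac32ay)$, so that $\|g\|\lesssim1/\vs$, and take $z=\ii/\epsilon$. Lemma \ref{lcomplex}, applied in units $\alpha/\epsilon$, gives $\sd(g^TW^2y)=O(1)$ and
\[
g^T(W^2-\E W^2)y=z^3g^T\{G(z)-\E G(z)\}y-z\,g^T(W-\E W)y+O_{L^2}(\epsilon+\delta).
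\]
By \eqref{laurent}, the same relation holds between $\cG_2$ and $\cG(z)$. This is the required approximation.

\subsection{Proof of Theorem \ref{t5}}

Work in units $t$. Since $\bar A(1)\preceq D^{-1}-I/2$, the $K_-$ smallest $\Delta_j$ are at most $-c$. Hence $\mathcal I$ consists of consecutive indices of positive spikes. By \eqref{inertia} and \eqref{pencil}, $\lambda_j-1=O_p(\vs)$ for $j\in\mathcal I$.

Let $z-1=O_p(\vs)$. The block of $\sA(z)$ outside $\mathcal I$ has the inertia of $\diag(\Delta_j)_{j\notin\mathcal I}$ and an inverse of norm $o_p(1/\vs)$. The off-diagonal block is $O_p(\vs)$. The Schur complement is therefore $(z-1)I-Z+o_p(\vs)$, where $Z$ is defined like $\mathcal Z$ with $F$ in place of $\cF$. Counting negative eigenvalues in \eqref{inertia} and applying Theorem \ref{t4} proves the first claim.

Now assume Condition \ref{c3}. Let $T$ be a symmetric matrix indexed by $\mathcal I$. The first term of $\sum T_{ij}\cF_j(y_i)$ has variance at least $c\sigma^2\|T\|_F^2$, because the diagonal of $\sum T_{ij}y_iy_j^T$ has Frobenius norm $O(\mu\|T\|_F)$. By Section \ref{pf3}, every limit point of $Z/\vs$ is a nondegenerate Gaussian symmetric matrix. Such a matrix has simple eigenvalues almost surely.

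So a unit kernel vector $b$ of $\sA(\lambda_k)$ is $o_p(1)$ outside $\mathcal I$, and on $\mathcal I$ it is within $o_p(1)$ of the corresponding eigenvector of $Z$, up to sign. With $\wh y=Yb$ and $\wt v=G(\lambda_k)\wh y$, identity \eqref{exact0} gives
\[
u^T\wt v=\sum_{j\in\mathcal I}a_j^*b_j+x^{*T}\{G(\lambda_k)-R_1\}\wh y .
\]
Since $x^{*T}R_2y_j=0$ for $j\in\mathcal I$, the last term is $\sum_{j\in\mathcal I}b_jF_j(x^*)+o_p(\vs\|x^*\|)$. Finally, $\|\wt v\|=1+o_p(1)$. Theorem \ref{t4} and the continuous mapping theorem finish the proof.

\subsection{Proofs of Corollaries \ref{cdiv}--\ref{cer}}

\emph{Corollary \ref{cdiv}.} Let $\vartheta=\alpha^2/d_k^2+1/d_k$, and let $z\asymp d_k$ with $z\ge\rho_2$. On $\Omega$, the matrix $\{zG(z)\}^l-I-lW/z$ lies between $\pm CW^2/z^2$ for $l\le3$. Hence $\bE\{zG(z)\}^l=I+O(\vartheta)$, and $z\bar A(z)=zD^{-1}-I+O(\vartheta)$. It follows that $t=d_k\{1+O(\vartheta)\}$ and $\Delta\asymp t$. On a small fixed circle around $\zeta=0$,
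\[
\sum_j\frac{y_jy_j^T}{\Delta_j/t-\zeta}=V\{t\bar A(t)-\zeta V^TR_2V\}^{-1}V^T=\sum_j\frac{v_jv_j^T}{d_k/d_j-1-\zeta}+O(\vartheta).
\]
Comparing residues and constant Laurent coefficients gives $y_k=v_k+O(\vartheta)$ and $x-a_ky_k=\wt u+O(\vartheta)$. For $u=v_k$ we have $\wt u=0$ and $a_k=1+O(\vartheta)$. Insert these relations and \eqref{twoterm} in Theorems \ref{t1}--\ref{t2}. Bilinear forms in $W^2-\bE W^2$ are $O_p(\vs\alpha)$ by Lemma \ref{lvar}, and the three expansions follow.

\emph{Corollary \ref{csbm}.} The rows of $S$ have equal sums. So $M=mI$, where $m(d+\alpha^2/d)=1/d$ for $d>\alpha$. By \eqref{norm} and Lemma \ref{lqve}, Condition \ref{c2} holds with $t_2\sim d_2+\alpha^2/d_2$. Also $\Delta\asymp t_2$, because $d_1/d_2$ is bounded away from one. Condition \ref{c3} holds, so Theorem \ref{t3} applies to all $u$. Finally, $y_2/\|y_2\|=\pm v_2+o(1)$ and $t^2\|y_2\|^2\sim1/|m'(t)|\sim d_2^2-\alpha^2$, while
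\[
\var\{v_2^T\cG(t)v_2\}\sim\frac2n\sum_{l\ge1}\alpha^{2l}d_2^{-2l-2}=\frac{2\alpha^2}{nd_2^2(d_2^2-\alpha^2)} .
\]

\emph{Corollary \ref{cer}.} Take $H=np\,vv^T$ and $L=\log n/\log\{(\log n)/(np)\}$. For $1\ll np\lesssim\sqrt{\log n}$, both $\|W\|$ and the largest eigenvalue of $W$ are $\{1+o_p(1)\}\sqrt L$ \citep[Corollaries 1.3--1.4]{BBK}. We have $L\sim d_*^2$ when $np=(\log n)^{1/2+o(1)}$, and $L\ge\log n/\log\log n$ throughout this range.

In part 1), these facts, $\var\|W\|=O(1)$ and \eqref{norm} give $np\ge\rho_3$ for small $c_0$. So Theorem \ref{t3} applies, with $\Delta=t\sim np$. By exchangeability, $v$ is an eigenvector of each $R_l=I+O(\vartheta)$. Hence $a_1=a_*b$ with $a_*\to1$, and $x-a_1y_1=u-bv+O(|b|\vartheta)$. By \eqref{coef} and \eqref{laurent},
\[
\var\{t\cF_1(y_1)\}\sim2\sigma^2,\qquad \var\cF_1(x,a_1)\sim\frac{\sigma^2(1-b^2)}{t^2}+\frac{b^2\sigma^2\alpha^2}{2t^4}.
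\]
Here $\sigma^2=p(1-p)$ and $\alpha^2\sim n\sigma^2$, which gives the stated normalizations.

In part 2), $\sqrt L\ge(1+2c')np$ for some $c'>0$. Since $H\succeq0$, we get $\lambda_1\ge(1+c')np$ with probability tending to one. Then $(\lambda_1-np)|v^T\wh v_1|\le\|Wv\|=O_p(\sqrt{np})$ completes the proof.

\section{Proofs of technical lemmas}

We use the following notation throughout. An \emph{edge} is a pair $e=(i,j)$ with $i\le j$. Write $\omega_e=w_e-\E w_e$, $\partial_e=\partial/\partial w_e$, $E_e=\partial_eW$, and $|g|_e=|g_i|+|g_j|$. The symbol $\sup_e$ denotes the supremum over $w_e\in[-\delta,\delta]$ with all other entries fixed. The Efron--Stein inequality gives $\var\Phi\le\sum_es_e\E\sup_e|\partial_e\Phi|^2$, and hence
\begin{equation}\label{ES}
\var\Phi\le C\sum_es_e\,\E\big(|\partial_e\Phi|^2+\delta^2\sup\nolimits_e|\partial_e^2\Phi|^2\big).
\end{equation}
The same holds for independent pairs of variables, with both derivatives included.

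For unit vectors $x,y$ and nonreal $z$, let $\phi=Gx$ and $\psi=Gy$. Let $w_i$ be the $i$th column of $W$ with its $i$th entry set to zero. Let $G^{(i)}$ be the resolvent of $W$ without row and column $i$, padded with zeros. Put $\phi^{(i)}=G^{(i)}x$, $\psi^{(i)}=G^{(i)}y$, $\xi_i=w_i^T\phi^{(i)}$ and $\zeta_i=w_i^T\psi^{(i)}$. The Schur complement formula gives
\begin{equation}\label{schur}
\frac1{G_{ii}}=z-w_{ii}-w_i^TG^{(i)}w_i,\qquad \phi_i=G_{ii}(x_i+\xi_i),\qquad \phi=\phi^{(i)}+\phi_i(e_i+G^{(i)}w_i),
\end{equation}
and likewise for $\psi$. The matrix $G-G^{(i)}$ has rank one. Finally, let $B_{ij}=\E w_{ij}^4$ for $i\ne j$, and $B_{ii}=0$. Thus $B_{ij}\le\delta^2s_{ij}$.

\subsection{Lemma \ref{lB} and its proof}

\begin{lem}\label{lB}
Suppose that, in some units, $\delta\le1$, $\alpha\le2$ and $\PP(\|W\|\le1)\ge1/2$. If $\sigma$ is small enough, then $\|B^2\one\|_\infty\le C\{\log(1/\sigma)\}^{-1/2}$.
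\end{lem}

\begin{proof}
Let $\tau=\{\log(1/\sigma)\}^{-1/4}$. For $i\ne j$ let $p_{ij}=\PP(|w_{ij}|>\tau)\le\sigma^2/\tau^2$. Call row $i$ \emph{heavy} if $\sum_{j\ne i}p_{ij}\ge2\tau^2$. Every other row has $(B\one)_i\le\tau^2\alpha^2+2\tau^2\le6\tau^2$.

Suppose there is a set $T$ of $N=\lceil1/\sigma\rceil$ heavy rows. For $i\in T$ we have $\sum_{j\notin T}p_{ij}\ge\tau^2$. Let $r=\lfloor\tau^{-2}\rfloor+1$. Since each $p_{ij}$ is at most $\tau^2/(2r)$, we can choose $r$ disjoint groups of columns outside $T$, each with $\sum_jp_{ij}\ge\tau^2/(2r)$. With probability at least $\{\tau^2/(4r)\}^r\ge\sigma^{1/2}$, every group contains an entry of row $i$ larger than $\tau$ in modulus. In that case $\|W\|^2\ge r\tau^2>1$. These events are independent over $i\in T$. So $\PP(\|W\|\le1)\le(1-\sigma^{1/2})^N<1/2$, a contradiction.

Thus there are fewer than $N$ heavy rows, and $(B^2\one)_i\le6\tau^2\alpha^2+N\sigma^2\alpha^2\le C\tau^2$.
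\end{proof}

\subsection{Lemma \ref{lcomplex} and its proof}

In this subsection only, $\lesssim$ hides a factor $C\eta^{-C}$, where $\eta=\min(1,|\im z|)$. The constant $C$ depends only on an upper bound for $|z|+1/|z|$, and $\mu$ may be any number in $[\|y\|_\infty,1]$.

\begin{lem}\label{lcomplex}
Suppose that, in some units, $\delta\le\min(1,\alpha)$ and $\alpha\le2$. There are $c_1,C_1>0$ such that, if $\|B^2\one\|_\infty\le c_1\eta^{C_1}$, then
\[
\sd\Psi_1\lesssim\vs,\qquad \sd\Psi_2\lesssim\vs\alpha,\qquad \sd\Psi_3\lesssim\vs(\alpha^2+\delta).
\]
\end{lem}

\begin{proof}
\emph{Step 1: removing a row.} By the resolvent identity, changing $w_e$ moves $\phi$ by $\lesssim\delta|\phi|_e$ in norm. So $\sup_e|\phi|_e\lesssim|\phi|_e$, and $\E w_e^2|\phi|_e^2\lesssim s_e\E|\phi|_e^2$ for off-diagonal $e$. With \eqref{schur}, this gives
\begin{equation}\label{loo}
\sum_i\E\|\phi-\phi^{(i)}\|^2\lesssim\sum_i\E|\phi_i|^2(1+\|w_i\|^2)\lesssim1 .
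\end{equation}
Let $\E_i$ integrate over row $i$. Then $\E_i|\xi_i|^2=\sum_ls_{il}|\phi^{(i)}_l|^2$, so
\begin{equation}\label{xi2}
\E_i|\xi_i|^2\lesssim\sigma^2,\qquad \sum_i\E|\xi_i|^2\lesssim1 .
\end{equation}
The same bounds hold for $\psi$ and $\zeta_i$.

\emph{Step 2: fourth moments.} Put $J_i=\E|\xi_i\zeta_i|^2$ and $\kappa_i=\phi_i\psi_i-G_{ii}^2x_iy_i$. By \eqref{schur} and \eqref{xi2}, $\E|\kappa_i|^2\lesssim\sigma^2(x_i^2+y_i^2)+J_i$. Independence within row $i$ gives
\[
\E_i|\xi_i\zeta_i|^2\le3\,\E_i|\xi_i|^2\,\E_i|\zeta_i|^2+\sum_lB_{il}|\phi^{(i)}_l\psi^{(i)}_l|^2 .
\]
The last sum is
\[
\lesssim\sum_lB_{il}(x_l^2y_l^2+|\kappa_l|^2)+\sigma^2\big(\|\phi-\phi^{(i)}\|^2+\|\psi-\psi^{(i)}\|^2\big).
\]
Therefore $J\lesssim f+BJ$ entrywise, where $\|f\|_1\lesssim\sigma^2+\delta^2\mu^2\le\vs^2$ by \eqref{loo}--\eqref{xi2}. Iterating once gives $\|J\|_1\lesssim\vs^2+\|B^2\one\|_\infty\|J\|_1$. For suitable $c_1,C_1$ the last term can be absorbed, and we obtain
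\begin{equation}\label{J}
\sum_i\E|\xi_i\zeta_i|^2+\sum_i\E|\kappa_i|^2\lesssim\vs^2 .
\end{equation}

\emph{Step 3: second derivatives.} We have $\partial_e\Psi_1=\phi^TE_e\psi$ and $\frac12\partial_e^2\Psi_1=\phi^TE_eGE_e\psi$. Put
\[
\wh q_e=x_iy_iG_{ii}^2G_{jj}+x_jy_jG_{jj}^2G_{ii}\quad(i\ne j),\qquad \wh q_e=0\quad(i=j).
\]
Changing $w_e$ moves $\partial_e^2\Psi_1$ by $\lesssim\delta|\phi|_e|\psi|_e$. Expanding the product, we get
\[
\sup\nolimits_e|\tfrac12\partial_e^2\Psi_1-\wh q_e|\lesssim|\phi_i\psi_j|+|\phi_j\psi_i|+|\kappa_i|+|\kappa_j|+\delta|x\circ y|_e ,
\]
where $\wh q_e$ is held at its actual value. By \eqref{J},
\begin{equation}\label{key}
\sum_es_e\E\sup\nolimits_e|\tfrac12\partial_e^2\Psi_1-\wh q_e|^2\lesssim\vs^2 .
\end{equation}
Also $\sum_es_e|\wh q_e|^2\lesssim\mu^2\alpha^2$. Since $\E|G_{ii}-1/z|^2\lesssim\E\|We_i\|^2\le2\alpha^2$, we have
\[
\sum_es_e\E|\wh q_e-z^{-3}x^TE_e^2y|^2\lesssim\mu^2\alpha^4+\sigma^2 .
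\]
So the second derivatives contribute $\lesssim\vs^2\alpha^2$ to \eqref{ES} for $\Psi_1$ and $\Psi_2$, and $\lesssim\vs^2(\alpha^4+\delta^2)$ for $\Psi_3$.

\emph{Step 4: first derivatives.} We have $\partial_e\Psi_r=\mathrm{tr}(E_eN_r)$, where $N_r$ is $\phi\psi^T$ minus its Taylor terms of degree less than $r-1$ in $W$. Thus $\sum_es_e|\partial_e\Psi_r|^2\le2\sigma^2\|N_r\|_F^2$. Using $G=z^{-1}(I+GW)$,
\[
\|N_1\|_F\lesssim1,\quad \|N_2\|_F\lesssim\|Wx\|+\|Wy\|,\quad \|N_3\|_F\lesssim\|W^2x\|+\|Wx\|\|Wy\|+\|W^2y\| .
\]
Here $\|Wx\|^2\le\|W^2x\|$. A walk of length four contributes to $\E W^4$ only if each of its off-diagonal edges is repeated. Hence the absolute row sums of $\E W^4$ are at most $C(\alpha^2+\delta^2)^2\le C\alpha^4$. It follows that $\E\|N_r\|_F^2\lesssim\alpha^{2r-2}$, and \eqref{ES} proves the lemma.
\end{proof}

\subsection{Proof of Lemma \ref{lvar}}

Call the given point $z_0$ and work in units $|z_0|$. Then $\rho_1\le1-2r$ for a constant $r\in(0,1/4)$, $\alpha\le2$, and $\sigma\le\delta\to0$. By Lemma \ref{lB}, the bounds of Lemma \ref{lcomplex} hold for $1/2\le|z|\le2$ and
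\[
\eta\ge\eta_0:=C\{\log(1/\sigma)\}^{-1/(2C_1)}.
\]
Conditioning on $\Omega$ increases a standard deviation by a factor of at most two. This proves the lemma if $|\im z_0|$ is bounded below. Otherwise $z_0$ is close to $1$ or $-1$, say to $1$.

We may assume $C_1\ge1$. Let $p=4C_1$, and let $\mathcal D$ be the rhombus with vertices $1\pm r$ and half-angle $\pi/(3p)$ at those vertices. The function
\[
Q(z)=\exp\{-(z-1+r)^{-p}-(1+r-z)^{-p}\}
\]
is analytic inside $\mathcal D$ and continuous on its closure. It satisfies $|Q(z_0)|\ge c$, and $|Q(z)|\le\exp(-c\eta^{-p})$ on $\partial\mathcal D$. On $\Omega$, each $\Psi_l$ with $l\le3$ is analytic and bounded by a constant on $\mathcal D$. So
\[
\Psi_l(z_0)=\frac1{2\pi\ii\,Q(z_0)}\oint_{\partial\mathcal D}\frac{Q(z)\Psi_l(z)}{z-z_0}\,dz .
\]
Take conditional standard deviations and use Minkowski's inequality. Where $\eta\ge\eta_0$, the factor $Q$ absorbs the power of $1/\eta$ in Lemma \ref{lcomplex}. The rest of the contour contributes at most $C\exp\{-c\log^2(1/\sigma)\}\le\sigma^2\le\vs\delta$, which is within all three bounds. Returning to the original units proves the lemma.

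\subsection{Lemma \ref{llln} and its proof}

In Lemmas \ref{llln}--\ref{lclt} we work in units $\alpha$. Thus $\alpha=1$ and $\delta\to0$. The points $z,\wt z$ are fixed, with $|\im z|,|\im\wt z|\ge4$, and constants may depend on them. Lemma \ref{lcomplex} applies, because $\|B^2\one\|_\infty\le\delta^4$.

For $\theta\in[0,1]$, obtain $\wt W$ from $W$ by keeping each entry with probability $\theta$ and resampling it otherwise, independently over edges. A tilde marks quantities built from $\wt W,\wt z,\wt x,\wt y$. Now $\E_i$ integrates over row $i$ of both matrices. Let $N$ be a matrix that does not depend on these rows and satisfies $\|N\|\lesssim1$. Separating diagonal and off-diagonal terms gives
\begin{equation}\label{quad}
\E_i\Big|w_i^TN\wt w_i-\theta\sum_{j\ne i}s_{ij}N_{jj}\Big|^2\lesssim\delta^2+\sigma^2\lesssim\delta^2 .
\end{equation}

\begin{lem}\label{llln}
Uniformly over $\theta$ and all unit vectors $x,y,\wt x,\wt y$,
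\begin{gather}
\E|x^T(G-M)y|^2\lesssim\delta^2,\label{iso}\\
\E\Big|\sum_{i,j}s_{ij}\phi_i\wt\phi_i\psi_j\wt\psi_j-\sum_{l\ge1}l\theta^{l-1}\sum_{|\gamma|=l}s_\gamma m_\gamma\wt m_\gamma\,x_{i_0}\wt x_{i_0}y_{i_l}\wt y_{i_l}\Big|\lesssim\sigma^2\delta .\label{four}
\end{gather}
\end{lem}

\begin{proof}
\emph{Step 1: diagonal entries.} Let $\varepsilon_j=\min\{1,|w_{jj}+w_j^TG^{(j)}w_j-\sum_ls_{jl}G_{ll}|\}$. Since $G-G^{(j)}$ has rank one, $\sum_ls_{jl}|G_{ll}-G^{(j)}_{ll}|\lesssim\sigma^2$. So \eqref{quad} with $\theta=1$ gives $\E_j\varepsilon_j^2\lesssim\delta^2$. By \eqref{schur} and $|G_{jj}|,|m_j|\le1/4$,
\[
|G_{jj}-m_j|\le\varepsilon_j+\tfrac14\sum_ls_{jl}|G_{ll}-m_l|,\qquad\text{and so}\qquad |G_{jj}-m_j|\le\sum_{r\ge0}4^{-r}(S^r\varepsilon)_j .
\]
Let $g$ be $\phi$, $\wt\phi$, or a deterministic vector of bounded norm. In the last case put $g^{(j)}=g$. The matrix $T=S^{r+1}$ has entries at most $\sigma^2$, and row and column sums at most one. By \eqref{loo},
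\[
\sum_{i,j}T_{ij}\E|g_i|^2\varepsilon_j\lesssim\sigma^2\sum_j\E\|g-g^{(j)}\|^2+\delta\sum_{i,j}T_{ij}\E|g_i^{(j)}|^2\lesssim\delta .
\]
Consequently,
\begin{equation}\label{weighted}
\sum_{i,j}s_{ij}\E|g_i|^2|G_{jj}-m_j|\lesssim\delta .
\end{equation}

\emph{Step 2: a self-consistent equation.} Call $\chi$ a \emph{test vector} if it is deterministic with bounded entries, or if $\chi=T(\psi\circ\wt\psi)$ for a deterministic matrix $T$ with bounded entries. Let $g$ be $\wt\phi$ or deterministic. Multiply $z\phi_i=x_i+\sum_lw_{il}\phi_l$ by $g_i\chi_i$, sum over $i$, and take expectations. The terms with $l=i$ total $O(\delta)$. For $l\ne i$, let $e$ be the edge joining $i$ and $l$, and let $\Phi=\phi_lg_i\chi_i$. Taylor's formula gives
\[
\E w_e\Phi=s_e\E(\partial_e+\theta\wt\partial_e)\Phi+O(\delta s_e\E|\phi|_e|g|_e),
\]
and these errors total $O(\delta)$. We have $\partial_e\phi_l=G_{ll}\phi_i+G_{li}\phi_l$ and $\wt\partial_e\wt\phi_i=\wt G_{ii}\wt\phi_l+\wt G_{il}\wt\phi_i$. The terms with $G_{li}$ or $\wt G_{il}$ total $O(\sigma)$, since by the Cauchy--Schwarz inequality
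\[
\sum_{i,l}s_{il}|g_i||G_{li}||\phi_l|\le\Big(\sum_{i,l}s_{il}^2|g_i|^2\Big)^{1/2}\Big(\sum_{i,l}|G_{li}|^2|\phi_l|^2\Big)^{1/2}\lesssim\sigma .
\]
Next, $|\partial_e\chi_i|\lesssim|\psi_l|+|\psi_i||h^i_l|$, where the vector $h^i=G(T_{ij}\wt\psi_j)_j$ has bounded norm. The first part contributes $O(\sigma)$, because $\sum_is_{il}|g_i|\lesssim\sigma$. The second contributes $O(\sigma^2)$. The same holds for $\wt\partial_e\chi_i$.

In the remaining terms, \eqref{weighted} lets us replace $G_{ll}$ by $m_l$ and $\wt G_{ii}$ by $\wt m_i$. Use $z-(Sm)_i=1/m_i$ and replace $\chi$ by $M\chi$. This gives
\begin{equation}\label{SD}
\E\sum_i(\phi_i-m_ix_i)g_i\chi_i=\begin{cases}O(\delta),&g\text{ deterministic},\\ \theta\,\E\chi^TM\wt MS(\phi\circ\wt\phi)+O(\delta),&g=\wt\phi .\end{cases}
\end{equation}
The first case with $\chi=\one$ bounds the mean in \eqref{iso}. Lemma \ref{lcomplex} with $\mu=1$ bounds the variance.

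\emph{Step 3: proof of \eqref{four}.} Apply the first case of \eqref{SD} with the two matrices exchanged and $g=Mx$, and add it to the second case. We obtain
\[
\E\chi^T\{(I-\theta M\wt MS)(\phi\circ\wt\phi)-M\wt M(x\circ\wt x)\}=O(\delta).
\]
The matrix $(I-\theta SM\wt M)^{-1}$ is bounded on $\ell^\infty$, so it maps test vectors to test vectors. Hence $\E\chi^T(\phi\circ\wt\phi-P_x)=O(\delta)$, where $P_x=(I-\theta M\wt MS)^{-1}M\wt M(x\circ\wt x)$. The same holds for $\psi\circ\wt\psi$ and $P_y$.

Take $\chi=\sigma^{-2}S(\psi\circ\wt\psi)$ in the first relation and $\chi=\sigma^{-2}SP_x$ in the second. This shows that $\Theta=(\phi\circ\wt\phi)^TS(\psi\circ\wt\psi)$ has mean $P_x^TSP_y+O(\sigma^2\delta)$. Expanding the two inverses turns $P_x^TSP_y$ into the series in \eqref{four}.

Finally, $\Theta$ is a four-linear form in $(\phi,\wt\phi,\psi,\wt\psi)$ of norm at most $\sigma^2$. So $\partial_e\Theta=h^TE_e\phi+h'^TE_e\psi$, where $h,h'$ do not depend on $e$ and have norm $O(\sigma^2)$. A similar formula holds for $\wt\partial_e\Theta$. All second derivatives are $O\{\sigma^2(|\phi|_e+|\psi|_e+|\wt\phi|_e+|\wt\psi|_e)\}$. By \eqref{ES}, $\var\Theta\lesssim\sigma^6+\sigma^4\delta^2$, which proves \eqref{four}.
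\end{proof}

\subsection{Proofs of Lemmas \ref{lqve} and \ref{lt}}

\emph{Lemma \ref{lqve}.} Work in units $\alpha$. The support claim is trivial if $\rho\ge2$. Otherwise pass to a subsequence along which $\rho$ converges, and put $\bar m_i=\bar G_{ii}$. The functions $\bar m_i\{z-(S\bar m)_i\}-1$ are analytic and locally uniformly bounded on $|z|>\rho_1$. By \eqref{iso}, they tend to zero for $|\im z|\ge4$, uniformly in $i$. By Vitali's theorem they do so at $z=\rho_{9/8}$ as well. So for large $n$, the positive vector $\bar m=\bar m(\rho_{9/8})$ satisfies
\[
\rho_{5/4}^{-1}(\one+\bar m\circ S\bar m)\le\bar m .
\]
Iterate $m\mapsto z^{-1}(\one+m\circ Sm)$, starting from zero. The iterates are polynomials in $1/z$ whose coefficients are nonnegative and increase to the moments of the $\pi_i$. At $z=\rho_{5/4}$ they stay below $\bar m$, by induction. So the moment series converge there, which proves the support claim.

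For the second claim, take any sequence of points $z$. If $|z|\to\infty$, then $z\bar G=I+\bE WG$ and $zM$ are both $I+o(1)$. If $z$ is bounded, then so is $\rho$, and we use \eqref{iso} and Vitali's theorem for bilinear forms in $\bar G-M$.

For the last claim, let $r=|z|\ge\min(\rho_{3/2},4)$. Then $|m_i(z)|\le m_i(r)\lesssim1/r$ and $|m_i'(r)|\lesssim r^{-2}$. Iterating the identity $-m'=M^2\one+M^2S(-m')$, whose terms are nonnegative at $r$, gives $\sum_{\gamma:\,i_0=i}s_\gamma m_\gamma(r)^2\le|m_i'(r)|$. Summing first over the last two vertices of a path, we get
\begin{equation}\label{pathsum}
\sum_{|\gamma|\ge2}s_\gamma m_\gamma(r)^2x_{i_0}^2y_{i_l}^2\lesssim\sigma^2\alpha^2r^{-6}.
\end{equation}
So the Gaussian series converges in $L^2$, uniformly in $z$. The first two terms of $x^T\cG y$ have norms $O(\sigma r^{-2})$ and $O(\delta\mu r^{-3})$. This proves the lemma.

\emph{Lemma \ref{lt}.} Since $\Lambda_k(\bar A(z))$ increases to $1/d_k>0$, it suffices to show that $\Lambda_k(\bar A(\rho_2))<0$. In case i), the inequality $(z-w)^{-1}\ge1/z+w/z^2$ and $\|\bE W\|=O(1)$ give $\bar A(\rho_2)\preceq D^{-1}-\{1-o(1)\}I/\rho_2$, which is enough. In case ii), $\Lambda_k(A(\rho_3))\le0$ on a subset of $\Omega$ whose probability is bounded below. By Lemma \ref{lvar}, $\Lambda_k(\bar A(\rho_3))\le CK\vs/\rho^2=o(1/\rho)$. It remains to note that $\bar A(\rho_2)\preceq\bar A(\rho_3)-cI/\rho$.

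\subsection{Lemma \ref{lstein} and its proof}

For arrays indexed by edges, write $\langle U,U'\rangle=\sum_es_eU_eU'_e$ and $\|U\|_S^2=\sum_es_e|U_e|^2$. Let $\Upsilon(v)=|v|^2\min(1,\delta|v|)$. This function satisfies $\Upsilon(v+v')\le8\Upsilon(v)+8\Upsilon(v')$.

\begin{lem}\label{lstein}
Let $L=\sum_eL_e$, where $L_e=c_e\omega_e+q_e(\omega_e^2-s_e)$ has real deterministic coefficients. Let $N$ be a smooth real function of $W$ with $\E N=0$. Put $\bar c_e=|c_e|+\delta|q_e|$, $U_e=\partial_eN$ and $n_e=\delta\sup_e|\partial_e^2N|$. Assume that
\begin{itemize}
\item[(a)] $\|\bar c\|_S^2+\E\|U\|_S^2=O(1)$ and $\E\|n\|_S^2\to0$;
\item[(b)] $\delta^2\max_e\E U_e^2\to0$ and $\sum_es_e\E\Upsilon(U_e)\to0$;
\item[(c)] $\E|\langle b,U\rangle|\to0$ for all deterministic $b$ with $\|b\|_S=O(1)$;
\item[(d)] $\sup_\theta\E|\langle U(W),U(\wt W)\rangle-\Gamma(\theta)|\to0$ for some deterministic $\Gamma$.
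\end{itemize}
Then $\E e^{\ii(L+N)}-\E e^{\ii L}\exp\{-\frac12\int_0^1\Gamma(\theta)\,d\theta\}\to0$.
\end{lem}

\begin{proof}
For $r\in[0,1]$ let $\Phi=e^{\ii(L+rN)}$ and $\varphi(r)=\E\Phi$. Differentiating $\E N(\wt W)\Phi(W)$ in $\theta$ gives
\[
\E N\Phi=\int_0^1\sum_e\E\,\mathrm{cov}_e\,d\theta .
\]
Here $\mathrm{cov}_e$ is the covariance of $N(\wt W)$ and $\Phi(W)$ when both $e$th entries are replaced by one fresh copy $w$ of $w_e$, and all other entries are fixed.

Let $\varkappa_e=\min\{1,\delta(\bar c_e+|U_e|+n_e)\}$, and let a tilde denote evaluation at $\wt W$. The derivatives of the two functions with respect to $w$ are
\[
\wt U_e+O(\wt n_e)\qquad\text{and}\qquad \ii\Phi(W)\{L_e'(w)+rU_e\}+O\{\varkappa_e(\bar c_e+|U_e|)+n_e\}.
\]
Define $b_e$ by $s_eb_e=\cov(w_e,L_e)$, so that $|b_e|\lesssim\bar c_e$. Since $|\cov\{f(w),g(w)\}|\le s_e\|f'\|_\infty\|g'\|_\infty$,
\[
|\mathrm{cov}_e-\ii\Phi s_e\wt U_e(b_e+rU_e)|\lesssim s_e\big\{(|\wt U_e|\varkappa_e+\wt n_e)(\bar c_e+|U_e|+n_e)+|\wt U_e|n_e\big\}.
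\]
By considering which of $|\wt U_e|$, $|U_e|$ and $n_e$ is largest, we see that
\[
\wt U_e^2\varkappa_e^2\lesssim\delta^2\bar c_e^2\wt U_e^2+\Upsilon(\wt U_e)+\Upsilon(U_e)+n_e^2 .
\]
So by (a), (b) and the Cauchy--Schwarz inequality, the errors sum to $o(1)$ in expectation. Then (c) and (d) give $\varphi'(r)=\ii\E N\Phi=-r\varphi(r)\int_0^1\Gamma+o(1)$, uniformly in $r$. The function $\Gamma$ is bounded by (a) and (d). Integrating this differential equation proves the lemma.
\end{proof}

\subsection{Lemma \ref{lclt} and its proof}

\begin{lem}\label{lclt}
Take finitely many fixed points $z_r$ with $|\im z_r|\ge4$, bounded complex numbers $\beta_r$, and unit vectors $x_r,y_r$ with $\|y_r\|_\infty\le\mu$. Let $L_0=\sum_eb_e\omega_e$ with $b$ real and $\|b\|_S=O(1)$. Then, at scale one,
\[
L_0+\vs^{-1}\mathrm{Re}\sum_r\beta_rx_r^T\{G(z_r)-\E G(z_r)\}y_r\ \simeq\ L_0+\vs^{-1}\mathrm{Re}\sum_r\beta_rx_r^T\cG(z_r)y_r .
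\]
\end{lem}

\begin{proof}
Consider one term $x^TGy$. Put $c_e=(Mx)^TE_eMy$, and let $q_e$ be $\wh q_e$ with $M$ in place of $G$. Then $\sum_e\{c_e\omega_e+q_e(\omega_e^2-s_e)\}$ is exactly the contribution of the first two terms of \eqref{model} to $x^T\cG y$. Subtract it from $x^T(G-\E G)y$. The remainder has mean zero and derivatives
\[
U_e=D_e-c_e-2q_e\omega_e,\qquad D_e=\phi^TE_e\psi .
\]
We apply Lemma \ref{lstein}, with $N$ the combination of these remainders and $L$ the rest of the statistic. Conditions (a)--(c) can be checked term by term, after division by $\vs$. Condition (d) can be checked for pairs of terms, since complex conjugation only replaces $z$ by $\bar z$.

\emph{Condition (a).} We have $\|c\|_S+\|D\|_S\lesssim\sigma$ and $\delta\|q\|_S\lesssim\delta\mu$. By \eqref{iso}, $\E\|\wh q-q\|_S^2\lesssim\delta^2\mu^2$. Together with \eqref{key}, this gives $\E\|n\|_S^2\lesssim\delta^2\vs^2$.

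\emph{Condition (b).} By \eqref{schur},
\[
\phi_i\psi_j-m_im_jx_iy_j=\phi_iG_{jj}\zeta_j+G_{ii}G_{jj}\xi_iy_j+(G_{ii}G_{jj}-m_im_j)x_iy_j .
\]
By \eqref{xi2} and \eqref{iso}, each term has second moment $O(\vs^2)$. Also $|q_e\omega_e|\lesssim\vs$. Hence $\E|U_e|^2\lesssim\vs^2$.

Apply \eqref{J} to the pairs $(y,y)$ and $(x,x)$, and use \eqref{xi2} with the Cauchy--Schwarz inequality. This gives $\sum_j\E|\zeta_j|^3\lesssim\vs$ and $\sum_i\E|\xi_i|^3\lesssim\delta$. So the first two terms contribute $O\{\sigma^2\delta\vs^{-3}(\vs+\delta\mu)\}=O(\delta)$ to $\sum_es_e\E\Upsilon(U_e/\vs)$. The third term contributes $O(\delta^2)$, by \eqref{iso} and $\Upsilon(v)\le|v|^2$. The term $q_e\omega_e$ contributes $O(\delta)$.

\emph{Condition (c).} Let $\|b\|_S\le1$ and $T=\sum_es_eb_eE_e$, so that $\|T\|_F\lesssim\sigma$. Then
\[
\langle b,D-c\rangle=(\phi-Mx)^TT\psi+(Mx)^TT(\psi-My).
\]
Applying \eqref{iso} to each column of $T$ bounds this by $O_{L^2}(\sigma\delta)$. By independence, $\langle b,q\omega\rangle=O_{L^2}(\sigma^2)$.

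\emph{Condition (d).} In this part, $\approx$ denotes equality up to $O_{L^1}(\sigma^2\delta)$. Put
\[
Q=\sum_{i\ne j}s_{ij}^2\,(x_iy_im_i^2m_j)(\wt x_i\wt y_i\wt m_i^2\wt m_j).
\]
The sum $\langle q\omega,\wt q\,\wt\omega\rangle$ has independent terms, mean $\theta Q+O(\sigma^4)$ and variance $O(\sigma^4\delta^2)$. So it is $\approx\theta Q$. Next,
\[
\langle q\omega,\wt D\rangle=\sum_ix_iy_im_i^2\sum_{j\ne i}s_{ij}m_jw_{ij}(\wt\phi_i\wt\psi_j+\wt\phi_j\wt\psi_i).
\]
Insert $\wt\psi_j=\wt\psi^{(i)}_j+\wt\psi_i(\wt G^{(i)}\wt w_i)_j$ in the inner sum. The first part is $O_{L^2}(\sigma^3)$. By \eqref{quad} and \eqref{iso}, the second is $\approx\theta\wt m_i^2\wt x_i\wt y_i\sum_{j\ne i}s_{ij}^2m_j\wt m_j$. The term with $\wt\phi_j$ gives the same value. Since $\sum_i|x_iy_i|\le1$, we get $\langle q\omega,\wt D\rangle\approx2\theta Q$. By symmetry, $\langle D,\wt q\,\wt\omega\rangle\approx2\theta Q$. Combined with the bounds in (c), these relations yield
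\[
\langle U,\wt U\rangle\approx\langle D,\wt D\rangle-\langle c,\wt c\rangle-4\theta Q .
\]
Now
\[
\langle D,\wt D\rangle=\sum_{i,j}s_{ij}\phi_i\psi_j(\wt\phi_i\wt\psi_j+\wt\psi_i\wt\phi_j)-\sum_is_{ii}\phi_i\psi_i\wt\phi_i\wt\psi_i,
\]
and $\langle c,\wt c\rangle$ has the same form with $M$ in place of $G$. By \eqref{J} and \eqref{iso}, $\sum_i\E|\phi_i\psi_i-m_i^2x_iy_i|^2\lesssim\delta^2$, so the two single sums cancel up to $\approx$. Apply \eqref{four} to both parts of the double sum. The paths of length one cancel the rest of $\langle c,\wt c\rangle$. With $f_\gamma=m_\gamma(x_{i_0}y_{i_l}+x_{i_l}y_{i_0})$, we arrive at
\[
\langle U,\wt U\rangle\approx\frac12\sum_{l\ge2}l\theta^{l-1}\sum_{|\gamma|=l}s_\gamma f_\gamma\wt f_\gamma-4\theta Q
=\frac12\sum_{\gamma\in\mathcal P}|\gamma|\theta^{|\gamma|-1}s_\gamma f_\gamma\wt f_\gamma ,
\]
because the paths $(i,j,i)$ with $i\ne j$ contribute exactly $4\theta Q$. This proves (d).

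The integral of the last expression over $\theta$ is $\frac12\sum_{\gamma\in\mathcal P}s_\gamma f_\gamma\wt f_\gamma$. This is the covariance of the Gaussian terms in \eqref{model}, so Lemma \ref{lstein} gives the same characteristic function for both sides, up to $o(1)$. The hypotheses are preserved when the statistic is multiplied by a constant, and the right side is bounded in $L^2$. This proves the lemma.
\end{proof}

\end{document}
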